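\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tlc}{C^\infty_{tlc}(\Omega)}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\freq}{freq}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Unique ergodicity along hyperplanes]
{Self-similar Delone sets and unique ergodicity along hyperplanes}
\author{Claude}
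\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of the Kerckhoff--Masur--Smillie theorem for self-similar Delone sets and tilings of finite local complexity in $\R^d$. Outside a set of hyperplanes of Hausdorff dimension zero, translation along the hyperplane is minimal and uniquely ergodic on the pattern space, and every orbit equidistributes at a polynomial rate. Nothing is assumed about the dilation factor or the spectrum. As a consequence, over polytopes with non-exceptional facets the cohomological expansion of ergodic integrals holds with an error smaller, by a power, than the size of the boundary. This gives exact growth rates and limit theorems at the boundary exponent, the case of the Penrose and Ammann--Beenker tilings.
\end{abstract}

\maketitle

\section{Introduction}

A quasicrystal is usually modelled by a Delone set $\Lambda\subset\R^d$, and its statistics are read from the translation action on its pattern space. When $\Lambda$ is self-similar, the bulk statistics are well understood. The action is uniquely ergodic, and the fluctuations of an ergodic integral are governed by the action of the inflation on cohomology, up to an error as large as the boundary of the averaging set.

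This theory says nothing about what is seen on the boundary itself. A flat face of a sample, or a straight line drawn across a planar tiling, is a piece of an orbit of an $\R^{d-1}$ subaction. One would like to know whether every such face meets every pattern, and whether it does so with the bulk frequency. For flat surfaces, on which the theory of deviations is modelled, the corresponding question is answered by the theorem of Kerckhoff, Masur and Smillie. In this paper we answer it for self-similar Delone sets, and we use the answer to carry the theory of deviations past the boundary term.

\subsection{Statement of results}

Throughout, $d\geq 2$. The terms below are explained in \S\ref{sec:background}.

\begin{definition}
A Delone set $\Lambda\subset\R^d$ is \emph{self-similar} if it is mutually locally derivable with an aperiodic tiling of finite local complexity, generated by a primitive tile-substitution whose expansion is a dilation $\lambda\cdot\mathrm{Id}$, $\lambda>1$.
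\end{definition}

We write $\Omega$ for the pattern space of $\Lambda$, $\varphi_t$ for the translation action, $\mu$ for its invariant probability measure, and $\Phi$ for the inflation. The space $\tlc$ consists of the functions which are smooth along orbits and depend only on the pattern in some bounded ball around the origin. It is dense in $C(\Omega)$.

\begin{theorem}[Unique ergodicity along hyperplanes]\label{thm:main}
Let $\Lambda\subset\R^d$ be a self-similar Delone set. There is a set $\cE$ of linear hyperplanes, of Hausdorff dimension zero, such that every hyperplane $V\notin\cE$ acts minimally and uniquely ergodically on $\Omega$. More precisely, there is $c=c(V)>0$ such that for each $f\in\tlc$,
\begin{equation}\label{eqn:main}
\left|\int_B f(\varphi_v x)\,dv-\Vol_{d-1}(B)\,\mu(f)\right|\leq C_{f,V}\,R^{d-1-c}
\end{equation}
for all $x\in\Omega$, all $R\geq1$ and all convex sets $B\subset V$ of diameter at most $R$.
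\end{theorem}

\begin{remark}
Schmieding and Trevi\~no \cite{ST} call a time cube \emph{stellar} when the subactions parallel to its faces are uniquely ergodic. The last assertion of their main theorem assumes this property. By Theorem \ref{thm:main}, in the self-similar case a time cube is stellar unless one of its faces is parallel to a member of $\cE$.
\end{remark}

A function $f\in\tlc$ has a class $[f]$ in the finite dimensional space $H^d(\Omega;\mathbb{C})$. For $c>0$ let $E^+_c$ be the sum of the generalized eigenspaces of $\Phi^*$ with eigenvalues $|\nu|>\lambda^{d-1-c}$, and let $[f]^+$ be the spectral projection of $[f]$ to $E^+_c$. The space $E^+_c$ contains the rapidly expanding subspace of \cite{ST}, which is defined by $|\nu|\geq\lambda^{d-1}$.

\begin{theorem}[Deviations past the boundary term]\label{thm:dev}
Let $P\subset\R^d$ be a convex polytope with non-empty interior and no facet parallel to a member of $\cE$. There are $c\in(0,1)$ and an injective linear map $\omega\mapsto\Psi_\omega$ from $E_c^+$ to $C((0,\infty)\times\Omega)$ such that $\Psi_\omega(\lambda T,\Phi x)=\Psi_{\Phi^*\omega}(T,x)$ and, for each $f\in\tlc$,
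\[
\int_{TP}f(\varphi_t x)\,dt=\Psi_{[f]^+}(T,x)+O(T^{d-1-c})
\]
uniformly in $x\in\Omega$ and $T\geq1$.
\end{theorem}

\begin{corollary}\label{cor:limit}
In Theorem \ref{thm:dev}, suppose that $\omega=[f]^+\neq0$ and $|(\Phi^*)^n\omega|\asymp n^{j-1}|\nu|^n$. Then, as $T\to\infty$,
\[
\sup_{1\leq T'\leq T}\ \sup_{x\in\Omega}\left|\int_{T'P}f(\varphi_tx)\,dt\right|\asymp(\log T)^{j-1}\,T^{\log|\nu|/\log\lambda}.
\]
If $\Phi^*\omega=\nu\omega$ with $\nu\neq\lambda^d$, then $\nu^{-n}\int_{\lambda^nP}f\circ\varphi_t\,dt$ converges in distribution under $\mu$ to a bounded, non-constant random variable.
\end{corollary}

When $|\nu|=\lambda^{d-1}$, the bound of \cite{ST} has $(\log T)^j$ in place of $(\log T)^{j-1}$, and the limit theorem of \cite{BS1} does not apply. The Penrose and Ammann--Beenker tilings have such eigenvalues \cite{ST}.

Some exceptional directions are unavoidable. Call a subspace \emph{rational} if it is spanned by elements of the group generated by the return vectors of the tiling. When $\lambda$ is a Pisot number, the known structure of the maximal equicontinuous factor quickly identifies the uniquely ergodic directions.

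\begin{theorem}\label{thm:pisot}
If $\lambda$ is a Pisot number, a subspace $V\subset\R^d$ acts uniquely ergodically on $\Omega$ if and only if it lies in no rational hyperplane.
\end{theorem}

Thus $\cE$ can be dense. When $\lambda$ is not a Pisot number the action is weakly mixing \cite{So3}, and there is no equicontinuous factor to use. Our proof does not show that the exceptions are then countable. Nor does it treat subspaces of higher codimension or expansions other than dilations. This leaves the following.

\begin{ques}
For an arbitrary self-similar Delone set, does every subspace which lies in no rational hyperplane act uniquely ergodically?
\end{ques}

\subsection{Context}

On a translation surface, almost every direction is uniquely ergodic \cite{KMS}. The exceptions have Hausdorff dimension at most $1/2$ \cite{Ma}, and on lattice surfaces they are countable \cite{Ve}. These theorems come from a renormalization adapted to the direction. A self-similar tiling has only its inflation, which does not distinguish directions, and a hyperplane can cross a supertile in a continuum of positions.

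Directional ergodicity and weak mixing of $\R^d$ actions, including tiling systems, are studied in \cite{RRS}. Those are spectral properties of $\mu$, and they concern almost every translate of $V$. Theorem \ref{thm:main} concerns every translate, so it has to exclude $V$-invariant measures which are singular with respect to $\mu$. We know of no earlier result of this kind for general weakly mixing substitution tilings.

Deviations down to the boundary term were obtained in \cite{ACG, Sa, BS1} for self-similar tilings and in \cite{ST} for self-affine Delone sets. The observation that unique ergodicity along the faces turns the error $O(T^{d-1})$ into $o(T^{d-1})$ for coboundaries is from \cite{ST}. The functions $\Psi_\omega$ extend the finitely additive measures of Bufetov and Solomyak \cite{BS1} to a larger range of eigenvalues. For lattice points, the role of the slopes of the sides goes back to Hardy and Littlewood \cite{HL}.

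To prove Theorem \ref{thm:main} we write an average along $V$ as an integral, over the line $V^\perp$, of the Fourier matrix of a supertile \cite{BS2, BGM}. The Erd\H{o}s--Kahane argument \cite{Er,Ka}, brought to substitutions in \cite{BS2}, gives a small pointwise saving on this line. To integrate, we split the levels of the supertile into residue classes, as Shmerkin does for Bernoulli convolutions \cite{Sh1,Sh2}, and apply his results on $L^q$ dimensions. When $d\geq3$ this settles most hyperplanes.

In the plane, and for some hyperplanes in every dimension, the resulting $L^1$ estimate is exactly critical and gives no saving. This case is the heart of the paper. We show that if equidistribution fails, then sums of the contributing frequencies essentially fill a set which is determined by a list of scales and is almost closed under multiplication by the slope. Bourgain's projection theorem \cite{Bo} allows very few such slopes. Taking sums of large Fourier coefficients is also a device of \cite{Bo}, and we iterate Shmerkin's inverse theorem as in \cite{RS}.

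\subsection{Organization}

In \S\ref{sec:background} we review self-similar tilings and their Fourier matrices. In \S\ref{sec:arith} we discard two sets of directions of dimension zero. In \S\ref{sec:L1} we estimate the Fourier matrices along a line, and in \S\ref{sec:critical} we obtain a power saving. Theorem \ref{thm:main} is proved in \S\ref{sec:erg}, and Theorem \ref{thm:dev} and its corollary in \S\ref{sec:dev}. In \S\ref{sec:ex} we prove Theorem \ref{thm:pisot} and give examples.

\section{Self-similar tilings and pattern spaces}\label{sec:background}

We write $e(y)=e^{2\pi iy}$, and $\|\xi\|$ for the distance from a number or vector $\xi$ to the integer lattice in the maximum norm. The Fourier transform of a measure on $\R$ is $\hat\theta(\tau)=\int e(\tau y)\,d\theta(y)$. Constants $C$ may change from line to line.

\subsection{Substitution systems}

Mutual local derivability preserves the action and the space $\tlc$, so we work with tilings. There are labelled prototiles $T_1,\dots,T_r$, each a compact set equal to the closure of its interior, and finite sets $\cD^n_{ij}\subset\R^d$ such that
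\[
\lambda^nT_j=\bigcup_i\,(T_i+\cD^n_{ij})
\]
with disjoint interiors. The action $\varphi_tx=x-t$ is minimal and uniquely ergodic \cite{So1}. The map $\Phi$ is a homeomorphism \cite{So2} which preserves $\mu$, and $\Phi\varphi_t=\varphi_{\lambda t}\Phi$. Tile boundaries have volume zero \cite{Pr}.

The \emph{position} of the tile $T_i+p$ is $p$, and that of the $n$-supertile $\lambda^nT_j+q$ is $q$. We let $\Lambda_i(x)$ be the set of positions of tiles of type $i$ in $x$. These sets, and the sets $\cD_{ij}^n$, have boundedly many points in each unit ball. A \emph{return vector} is a difference of two points of one $\Lambda_i(x)$, and $\cZ$ is the group generated by the return vectors. If $\freq_i$ is the density of $\Lambda_i(x)$, the Perron--Frobenius theorem gives $c_1>0$ with
\begin{equation}\label{eqn:PF}
\#\cD^n_{ij}=\freq_i\Vol(\lambda^nT_j)\,(1+O(\lambda^{-c_1n})).
\end{equation}

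We make two standard normalizations. Call $f\in\tlc$ \emph{local} if it depends only on the tiles which meet the unit ball. For any $f\in\tlc$, the function $f\circ\Phi^n$ is local for large $n$. We first collar the tiles \cite{AP}, so that the new label of a tile records the original tiles within distance $2$ of it. Take a smooth partition of unity made from bump functions on the $1$-neighbourhoods of the original tiles. It gives $h_i\in C_c^\infty(\R^d)$ and $x_i\in\Omega$ such that every local $f$ can be written as
\begin{equation}\label{eqn:local}
f(x)=\sum_i\sum_{p\in\Lambda_i(x)}g_i(p),\qquad g_i(p)=h_i(p)\,f(\varphi_{-p}x_i).
\end{equation}

Second, until the end of \S\ref{sec:erg} we replace $\Phi$ by a power. We can then assume that $\Phi$ fixes a tiling, and that there are $d$ linearly independent vectors each of which lies in $\cD^1_{1j}-\cD^1_{1j}$ for every $j$. We use these vectors as the standard basis $e_1,\dots,e_d$, and we take the prototiles to be tiles of the fixed tiling. Then $\cZ$ contains all the sets $\cD^n_{ij}$ and all differences of positions within a tiling.

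The number $\lambda$ is an algebraic integer. By a theorem of Kenyon \cite[Theorem 5.1]{So3}, $\cZ$ lies in the $\Z[\lambda]$-span of some basis of $\R^d$. In our coordinates, therefore,
\begin{equation}\label{eqn:kenyon}
\cZ\subset q_0^{-1}\Z[\lambda]^d
\end{equation}
for an integer $q_0\geq1$, and the rational subspaces are those defined over $K=\mathbb{Q}(\lambda)$. The \emph{height} $H(z)$ of $z\in K^d$ is the largest modulus of a Galois conjugate of one of its coordinates. Two positions $p,p'$ in a tiling are joined by a chain of $O(1+|p-p'|)$ steps from a finite subset of $\cZ$, so
\begin{equation}\label{eqn:height}
H(p-p')\leq C(1+|p-p'|).
\end{equation}

\subsection{Fourier matrices}

Let $M_n(\xi)_{ij}=\sum_{z\in\cD^n_{ij}}e(\xi\cdot z)$, so that $M_{n+p}(\xi)=M_n(\xi)M_p(\lambda^n\xi)$. Put
\[
a_n(\xi)=\max_j\frac{1}{\Vol(\lambda^nT_j)}\sum_i\Vol(T_i)\,|M_n(\xi)_{ij}|\leq1 .
\]
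This is an operator norm of $\lambda^{-dn}M_n(\xi)$. For each $l$ and $j$, the sum $M_1(\xi)_{1j}$ contains two terms with ratio $e(\xi_l)$. Hence $a_1(\xi)\leq1-c_0\|\xi\|^2$ for some $c_0>0$, and
\begin{equation}\label{eqn:damp}
a_{n+p}(\xi)\leq a_n(\xi)\,a_p(\lambda^n\xi),\qquad a_n(\xi)\leq\exp\Big(-c_0\sum_{0\leq t<n}\|\lambda^t\xi\|^2\Big).
\end{equation}

For a function $F\geq0$ on $\R$ define
\[
S_N(F)=\sup_{\tau_0\in\R}\ \sum_{0\leq n<\lambda^N}\ \sup\{F(\tau):\tau\in\tau_0+\lambda^{-N}[n,n+1]\}.
\]
The integral of $F$ over a unit interval is at most $\lambda^{-N}S_N(F)$.

\begin{lemma}\label{lem:sample}
If $\theta$ is a finite positive measure on $[-A\lambda^N,A\lambda^N]$, then
\[
S_N(|\hat\theta|^2)\leq C_A\,\lambda^N\,(\theta\times\theta)\{|y-y'|\leq1\}.
\]
\end{lemma}

\begin{proof}
Let $E=(\theta\times\theta)\{|y-y'|\leq1\}$ and let $I$ be an interval of length $2$. Majorize $1_I$ by a Fej\'er kernel whose Fourier transform is supported in $[-1,1]$. This gives $\int_I|\hat\theta|^2\leq CE$ and $\int_I|\hat\theta'|^2\leq C_A\lambda^{2N}E$. Now sum the inequality $\sup_J|\hat\theta|^2\leq|J|^{-1}\int_J|\hat\theta|^2+2\int_J|\hat\theta\,\hat\theta'|$ over intervals $J$ of length $\lambda^{-N}$.
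\end{proof}

\section{Arithmetic of directions}\label{sec:arith}

We describe a hyperplane $V=w^\perp$ by a normal vector $w\neq0$. The two conditions in this section depend only on the direction of $w$.

\subsection{Diophantine directions}

Call $w$ \emph{Diophantine} if for some $A$ we have $|w\wedge u|\geq A^{-1}H(u)^{-A}$ for all non-zero $u\in\Z[\lambda]^d$. There are $O(H^{d\deg\lambda})$ such $u$ of height at most $H$, and each has $|u|\geq H^{1-\deg\lambda}$. So the directions which are not Diophantine form a set of Hausdorff dimension zero. Put
\[
W(H,A)=\mathrm{span}_\R\{z\in\cZ:\ H(z)\leq H,\ |w\cdot z|\leq H^{-A}\}.
\]

\begin{lemma}\label{lem:small}
Let $w$ be Diophantine. There is $A_1\geq1$ such that $\dim W(H,A_1)\leq d-2$ for all large $H$. If $w$ lies in no rational $2$-plane, then $\dim W(H,2A_1)\leq d-3$ for arbitrarily large $H$.
\end{lemma}

\begin{proof}
Suppose that $z_1,\dots,z_{d-1}$ are independent vectors of the set spanning $W(H,A_1)$, and let $u$ be $q_0^{d-1}$ times their cross product. Then $u\in\Z[\lambda]^d$ is non-zero, $H(u)\leq CH^{d-1}$, and $|w\wedge u|\leq CH^{d-2-A_1}$. This is impossible for large $H$ if $A_1$ is large. We also take $A_1>d\deg\lambda$.

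Suppose now that $\dim W(H,2A_1)=d-2$ for all large $H$. For $H\leq H'\leq H^2$, both $W(H,2A_1)$ and $W(H',2A_1)$ lie in $W(H^2,A_1)$, so they are equal. Hence $W(H,2A_1)$ is eventually a fixed rational subspace $W$. Fix $z\in W\cap\cZ$ and expand it in a basis taken from the spanning set of $W(H,2A_1)$. By Cramer's rule, and since a non-zero algebraic integer has norm at least $1$ in modulus, the coefficients are $O_z(H^{d\deg\lambda})$. Thus $|w\cdot z|=O_z(H^{-A_1})$, and $w\cdot z=0$. So $w$ lies in the rational $2$-plane $W^\perp$.
\end{proof}

\begin{definition}
A positive measure $\theta$ on $\R$ is \emph{$(N,\alpha)$-admissible} if it has mass at most $1$, is supported in $[-\lambda^N/\alpha,\lambda^N/\alpha]$, and gives mass at most $\lambda^{-\alpha N}$ to each unit interval.
\end{definition}

The next lemma says that a large piece of $V$ crosses the $N$-supertiles in many different ways.

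\begin{lemma}\label{lem:offsets}
Let $w$ be Diophantine and $C_1\geq1$. There are $\alpha,C_2>0$ with the following property for large $N$. If $Q$ is a set of positions of $N$-supertiles of some $x\in\Omega$, with $|q|\leq C_1\lambda^{2N}$ and $|w\cdot q|\leq C_1\lambda^N$ for all $q\in Q$, then
\[
C_2^{-1}\lambda^{-(d-1)N}\sum_{q\in Q}\delta_{w\cdot q}
\]
is $(N,\alpha)$-admissible.
\end{lemma}

\begin{proof}
The points of $\lambda^{-N}Q$ are positions of tiles of $\Phi^{-N}x$ in a slab of bounded thickness and radius $C_1\lambda^N$. So $\#Q\leq C\lambda^{(d-1)N}$. Cover the slab by $C(\lambda^N/\varrho)^{d-1}$ balls of radius $\varrho=\lambda^{N/(2A_1)}$, and fix a unit interval $I$. Consider the points $\lambda^{-N}q$ in one ball with $w\cdot q\in I$. By (\ref{eqn:height}) their differences lie in $W(C\varrho,A_1)$, so there are at most $C\varrho^{d-2}$ of them. Altogether at most $C\lambda^{(d-1)N}/\varrho$ points of $Q$ have $w\cdot q\in I$.
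\end{proof}

\subsection{Non-resonant directions}

Let $\eta_0=1/(4\lambda+4)$. Intervals of times will be understood as sets of integers. For $L\subset[0,N)$ put
\[
\cG(L)=\{y\in\R:\ \|\lambda^ty\|\leq\eta_0\ \text{ for all }t\in[0,N)\setminus L\}.
\]

\begin{lemma}\label{lem:tree}
Let $L$ be a union of $b$ intervals and let $0\leq M\leq N$. The part of $\cG(L)$ in an interval of length $\lambda^{-M}$ can be covered by $9^{b+1}\lambda^{|L\cap[M,N)|}$ intervals of length $\lambda^{-N}$.
\end{lemma}

\begin{proof}
Split $[M,N)$ into at most $2b+1$ runs $[t,t')$, each inside $L$ or disjoint from it. For each run we refine a cover at scale $\lambda^{-t}$ to a cover at scale $\lambda^{-t'}$. If the run is inside $L$, cut each interval into at most $2\lambda^{t'-t}$ pieces.

Otherwise, divide the points of $\cG(L)$ in an interval into at most three classes, according to the integer nearest to $\lambda^ty$. Two points of one class have $\lambda^t|y-y'|\leq2\eta_0$. This inequality persists at each later time of the run, because $2\eta_0\lambda<1-2\eta_0$. So each class has diameter at most $2\eta_0\lambda^{1-t'}\leq\lambda^{-t'}$.
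\end{proof}

Call $w$ \emph{non-resonant} if there is $\delta\in(0,1)$ such that
\begin{equation}\label{eqn:nonres}
\#\{t\in[0,M):\|\lambda^t\tau w\|>\eta_0\}\geq\delta M\quad\text{whenever } M\geq1/\delta,\ \ \lambda^{-\delta M}\leq|\tau|\leq\lambda^{\delta M}.
\end{equation}

\begin{lemma}\label{lem:EK}
The remaining directions form a set of Hausdorff dimension zero.
\end{lemma}

\begin{proof}
This is the Erd\H{o}s--Kahane argument. Fix a small $\delta$. If a unit vector $w$ is not non-resonant, then (\ref{eqn:nonres}) fails for arbitrarily large $M$. For such $M$, the coordinates of the offending $\tau w$ lie in $\cG(L)\cap[-\lambda^{\delta M},\lambda^{\delta M}]$ for some $L\subset[0,M)$ with $|L|\leq\delta M$. Counting the sets $L$ and using Lemma \ref{lem:tree}, we cover all these vectors by $\lambda^{\eps M}$ cubes of side $\lambda^{-M}$, where $\eps\to0$ as $\delta\to0$. Their directions are covered by as many balls of radius $C\lambda^{-(1-\delta)M}$. So the dimension is at most $\eps/(1-\delta)$.
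\end{proof}

\section{Fourier matrices along a line}\label{sec:L1}

For a compactly supported probability measure $\upsilon$ on $\R$ and $q>1$, let
\[
\dim_q\upsilon=\liminf_{m\to\infty}\frac{-\log_2\sum_J\upsilon(J)^q}{(q-1)m},
\]
where $J$ runs over the dyadic intervals of length $2^{-m}$. It is non-increasing in $q$.

\begin{theorem}[{Shmerkin \cite[Propositions 5.2 and 6.8]{Sh2}}]\label{thm:Lq}
Let $0<b<1$ and let $Y_j$ be i.i.d.\ non-constant real random variables with finitely many values. Let $\upsilon$ and $\upsilon_n$ be the laws of $\sum_{j\geq0}b^jY_j$ and $\sum_{j<n}b^jY_j$. Suppose that $\dim_q\upsilon<1$ and that $\dim_q\upsilon$ is differentiable at $q$. Then for each integer $R\geq1$,
\[
\sum_J\upsilon_n(J)^q=b^{\,n((q-1)\dim_q\upsilon+o(1))},
\]
where $J$ runs over the dyadic intervals of a length comparable to $b^{Rn}$.
\end{theorem}

Applying this at a point of differentiability $q>2$ gives the form we use, for $s\leq1$:
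\begin{equation}\label{eqn:Lq}
\parbox{0.8\textwidth}{if for some $R$ and infinitely many $n$ every interval of length $b^{Rn}$ has $\upsilon_n$-mass at most $b^{sn}$, then $\dim_2\upsilon\geq s$.}
\end{equation}

Write $a_N^w(\tau)=a_N(\tau w)$.

\begin{proposition}\label{prop:L1}
Let $k\in\{2,3\}$, and suppose that $\dim W(H,A)\leq d-k$ for some $A$ and arbitrarily large $H$. Then $S_N\big((a^w_N)^{2/k}\big)\leq\lambda^{o(N)}$.
\end{proposition}

\begin{proof}
Fix a large integer $p$. In this proof $C$ does not depend on $p$. Let $\cD$ be the disjoint union of the sets $\cD^p_{ij}$. It has $\asymp\lambda^{dp}$ elements, all of norm at most $C\lambda^p$, and at most $C$ of them lie in any unit ball. Let $z_0,z_1,\dots$ be independent and uniform in $\cD$, and put $\mathbf z=\sum_{j<n}\lambda^{kpj}z_j\in\cZ$. We take $b=\lambda^{-kp}$ and $Y_j=w\cdot z_j$, so that $\upsilon_n$ is the law of $b^{n-1}w\cdot\mathbf z$.

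Differences of values of $\mathbf z$ have height at most $C_p^n$. Take $H$ as in the hypothesis and let $n$ be maximal with $C_p^n\leq H$. If $R$ is large in terms of $p$ and $A$, the values of $\mathbf z$ for which $b^{n-1}w\cdot\mathbf z$ falls in a given interval of length $b^{Rn}$ lie in one translate of $W(H,A)$. This confines $z_{n-1}$ to within distance $C$ of an affine subspace of dimension at most $d-k$, which leaves $C\lambda^{(d-k)p}$ choices. Given $z_{n-1}$, the same holds for $z_{n-2}$, and so on. So the interval has mass at most $(C\lambda^{-kp})^n$, and (\ref{eqn:Lq}) gives $\dim_2\upsilon\geq1-C/p$. Hence for all large $N=kpn$, two independent copies of $\mathbf z$ satisfy
\begin{equation}\label{eqn:pairs}
\mathbb{P}\big(|w\cdot(\mathbf z-\mathbf z')|\leq1\big)\leq(\upsilon\times\upsilon)\{|y-y'|\leq C_p\lambda^{-N}\}\leq\lambda^{-N+CN/p}.
\end{equation}

Now expand the matrix product $M_N(\xi)=\prod_{j<kn}M_p(\lambda^{pj}\xi)$ over the $r^{kn+1}$ sequences of indices $(i_j)$, and group the factors by the residue of $j$ modulo $k$. We get
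\[
a^w_N(\tau)\leq C\sum_{(i_j)}\ \prod_{h=0}^{k-1}|F_h(\tau)|,\qquad F_h(\tau)=\prod_{j\equiv h}\lambda^{-dp}M_p(\lambda^{pj}\tau w)_{i_ji_{j+1}}.
\]
Each $F_h$ is the Fourier transform of a positive measure which is at most $C^n$ times the law of $\lambda^{ph}w\cdot\mathbf z$. By Lemma \ref{lem:sample} and (\ref{eqn:pairs}), $S_N(|F_h|^2)\leq\lambda^{CN/p}$. Since $2/k\leq1$, subadditivity and H\"older's inequality give
\[
S_N\big((a^w_N)^{2/k}\big)\leq C\sum_{(i_j)}\prod_hS_N(|F_h|^2)^{1/k}\leq\lambda^{CN/p}.
\]
For other $N$ we discard fewer than $kp$ levels using (\ref{eqn:damp}), at the cost of a factor $C_p$. Finally, $p$ is arbitrary.
\end{proof}

\section{A power saving}\label{sec:critical}

\begin{definition}
A vector $w$ is \emph{good} if for every $\alpha>0$ there is $c>0$ such that, for all large $N$,
\begin{equation}\label{eqn:good}
\int_Ia^w_N(\tau)\,|\hat\theta(\tau)|\,d\tau\leq\lambda^{-(1+c)N}
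\end{equation}
for every $(N,\alpha)$-admissible $\theta$ and every interval $I\subset\{\lambda^{-cN}\leq|\tau|\leq\lambda^{cN}\}$ of length at most $1$.
\end{definition}

\begin{proposition}\label{prop:good}
Outside a set of Hausdorff dimension zero, every direction contains a good Diophantine vector.
\end{proposition}

By \S\ref{sec:arith} we may assume that $w$ is Diophantine and non-resonant. Suppose first that $w$ lies in no rational $2$-plane. Then Proposition \ref{prop:L1} applies with $k=3$. For $c\leq\delta$, (\ref{eqn:damp}) and (\ref{eqn:nonres}) give
\[
\int_Ia^w_N\leq\sup_I\,(a^w_N)^{1/3}\int_I(a^w_N)^{2/3}\leq e^{-c_0\eta_0^2\delta N/3}\,\lambda^{-N+o(N)},
\]
so $w$ is good. It remains to treat the vectors in one rational $2$-plane $\Pi$, since there are countably many such planes. When $d=2$ this is the only case.

\subsection{Two results from additive combinatorics}

For a finitely supported measure, $\|\cdot\|_2$ denotes the $\ell^2$ norm of its weights.

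\begin{theorem}[{Shmerkin's inverse theorem \cite[Theorem 2.1]{Sh2}}]\label{thm:inverse}
Given $\gamma>0$ and $D_0$, there are an integer $D\geq D_0$ and $\beta>0$ such that the following holds for large $\ell$, with $m=\ell D$. Let $\upsilon,\rho$ be probability measures on $2^{-m}\Z\cap[0,1)$ with $\|\upsilon*\rho\|_2\geq2^{-\beta m}\|\upsilon\|_2$. Then there are a set $B$ with $\rho(B)\geq2^{-\gamma m}$, a set $\cS\subset[0,\ell)$, and a translate of the dyadic grid by a multiple of $2^{-m}$, such that:
\begin{enumerate}
\item for $j\in\cS$, each grid interval of length $2^{-jD}$ contains at most one grid interval of length $2^{-(j+1)D}$ which meets $B$;
\item $\|\upsilon\|_2^2\leq2^{1+3\gamma m-D(\ell-|\cS|)}$.
\end{enumerate}
\end{theorem}

In \cite{Sh2} the conclusion about $\upsilon$ is that there is a set $A$, with at least $2^{(1-\gamma)D(\ell-|\cS|)}$ points, on which $\upsilon$ varies by a factor of at most $2$ and which satisfies $\|\upsilon|_A\|_2\geq2^{-\gamma m}\|\upsilon\|_2$. This gives (2), since $\|\upsilon|_A\|_2^2\leq2/\#A$.

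Let $\cN_\Delta(Y)$ be the number of balls of radius $\Delta$ needed to cover $Y$, and let $\pi_s(y,y')=y+sy'$.

\begin{theorem}[{Bourgain's projection theorem \cite{Bo}, \cite[Theorem 1]{He}}]\label{thm:proj}
For each $\kappa>0$ there is $\eps_0>0$ such that the following holds for every $A\geq1$ and all sufficiently small $\Delta$. Let $\sigma$ be a probability measure on $[-A,A]$, and let $Y\subset[-A,A]^2$ satisfy $\Delta^{-\kappa}\leq\cN_\Delta(Y)\leq\Delta^{-2+\kappa}$. Suppose that for all balls of radius $\varrho\geq\Delta$,
\[
\sigma(B_\varrho(s))\leq\Delta^{-\eps_0}\varrho^\kappa,\qquad\cN_\Delta(Y\cap B_\varrho(y))\leq\Delta^{-\eps_0}\varrho^\kappa\cN_\Delta(Y).
\]
Then for $s$ outside a set of $\sigma$-measure at most $\Delta^{\eps_0}$, every $Y'\subset Y$ with $\cN_\Delta(Y')\geq\Delta^{\eps_0}\cN_\Delta(Y)$ satisfies $\cN_\Delta(\pi_sY')\geq\Delta^{-\eps_0}\cN_\Delta(Y)^{1/2}$.
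\end{theorem}

The references fix the exponent of $\cN_\Delta(Y)$ in advance, with a small tolerance. Compactness of $[\kappa,2-\kappa]$ gives the uniform statement.

\subsection{Choice of constants}

Choose two coordinates $l,l'$ which parametrize $\Pi$, and let $w(s)\in\Pi$ be the vector with $w_l=1$ and $w_{l'}=s$. This accounts for all directions in $\Pi$ but one. Suppose that the set of $s$ for which $w(s)$ is Diophantine, non-resonant and not good has positive dimension. Then for some fixed $\delta,\alpha\in(0,1)$ there is a bounded set $\Sigma$ of such $s$, of positive dimension, on which (\ref{eqn:nonres}) holds with this $\delta$ and goodness fails for this $\alpha$. We can take $\Sigma$ to be Borel, because the failure of (\ref{eqn:good}) for given $N$ and $c$ is an open condition on $s$.

By Frostman's lemma, $\Sigma$ carries a probability measure with $\sigma(B_\varrho(s))\leq C\varrho^\kappa$, where we may assume $0<\kappa\leq\min(\delta,\alpha/2)$. By Proposition \ref{prop:L1} with $k=2$ and Egorov's theorem, we may shrink $\Sigma$ and normalize $\sigma$ so that
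\begin{equation}\label{eqn:uniform}
S_N\big(a_N^{w(s)}\big)\leq\lambda^{o(N)}\quad\text{uniformly in }s\in\Sigma.
\end{equation}

Take $\eps_0$ from Theorem \ref{thm:proj}, and put $\eps=\min(\eps_0,\kappa)/100$ and $i_*=\lceil1/\eps\rceil$. Let $\eta_1=\eta_0$, and let $b_1$ be a positive integer with $18^{1/b_1}<\lambda^{\eps/2}$. For $i=1,\dots,i_*$, given $b_i$ and $\eta_i$, make the following choices in order.
\begin{itemize}
\item Choose $\gamma_i\in(0,\eps)$ with $6\gamma_ib_i\log\lambda\leq\eps c_0\eta_i^2$.
\item Take $D_i,\beta_i$ from Theorem \ref{thm:inverse} for $\gamma=\gamma_i$. Here $D_0$ is large in terms of $\gamma_i,b_i,\eps$ and the rate in (\ref{eqn:uniform}), as required in Lemma \ref{lem:branch} below. Put $k_i=\lceil1/\beta_i\rceil$.
\item Put $\eta_{i+1}=\eta_i/(4k_i)$, and let $b_{i+1}$ be a multiple of $b_i$ with $2^{1/b_{i+1}}\leq\lambda^{\gamma_i}$.
\end{itemize}
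Finally, let $c>0$ satisfy $c\leq\eps\delta$, $c\leq\gamma_i$ and $ck_i\leq\alpha/100$ for all $i$.

We will show that the set of $s\in\Sigma$ for which (\ref{eqn:good}) fails at $N$, with these $\alpha$ and $c$, has exponentially small $\sigma$-measure. By the Borel--Cantelli lemma this contradicts the definition of $\Sigma$, and proves Proposition \ref{prop:good}. From now on $N$ is large in terms of all the constants, $s\in\Sigma$, $w=w(s)$, and (\ref{eqn:good}) fails for some $\theta$ and $I$.

\subsection{Active scales}

By (\ref{eqn:uniform}), $\int_Ia^w_N\leq\lambda^{-(1-c)N}$. So the integral of $a_N^w$ over $\{\tau\in I:|\hat\theta(\tau)|\geq\lambda^{-3cN}\}$ is at least $\frac12\lambda^{-(1+c)N}$.

Divide $[0,N)$ into consecutive blocks of length $b_i$, the last one possibly shorter. Let $L_i(\tau)$ be the union of the blocks which contain a time $t$ with $\|\lambda^t\tau w\|>\eta_i$. These sets increase with $i$, so each $\tau$ has an index $i\leq i_*$ with $|L_{i+1}(\tau)\setminus L_i(\tau)|\leq\eps N$. For a given $i$ there are at most $2\lambda^{\gamma_iN}$ possibilities for $L_{i+1}(\tau)$. By pigeonholing, we find an index $i$, a set $L$ and a measurable set $\Gamma\subset I$ such that
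\begin{equation}\label{eqn:Gamma}
\int_\Gamma a^w_N\geq\lambda^{-(1+3\gamma_i)N},
\end{equation}
and every $\tau\in\Gamma$ satisfies
\begin{equation}\label{eqn:pattern}
|\hat\theta(\tau)|\geq\lambda^{-3cN},\qquad L_{i+1}(\tau)=L,\qquad|L\setminus L_i(\tau)|\leq\eps N.
\end{equation}
We call the times in $L$ \emph{active}. Since $c\leq\eps\delta$, non-resonance gives
\begin{equation}\label{eqn:Llower}
|L\cap[0,M)|\geq\delta M\qquad(\eps N\leq M\leq N).
\end{equation}

We now drop the index from $\gamma_i,D_i,\beta_i,k_i$. Let $\rho$ be the probability measure on $\Gamma$ with density proportional to $a^w_N$. Let $m=\ell D$ be the largest multiple of $D$ with $2^m\leq\lambda^N$, and let $\bar\rho$ be the image of $\rho$ under $\tau\mapsto2^{-m}\lfloor2^m(\tau-\inf I)\rfloor$.

The weight $a_N^w$ decays at active times, and yet (\ref{eqn:Gamma}) almost attains the upper bound (\ref{eqn:uniform}). The next lemma shows that $\rho$ must therefore branch at almost all active times.

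\begin{lemma}\label{lem:branch}
If $\bar\rho(B)\geq2^{-\gamma m}$ and the pair $B,\cS$ has property (1) of Theorem \ref{thm:inverse}, then
\[
2^{D(\ell-|\cS|)}\geq\lambda^{|L|-4\eps N}.
\]
\end{lemma}

\begin{proof}
Put $t_j=\lceil jD/\log_2\lambda\rceil$ and $A_j(\tau)=a^w_{t_{j+1}-t_j}(\lambda^{t_j}\tau)$. Then $a^w_N\leq\prod_{j<\ell}A_j$ by (\ref{eqn:damp}). Cut any interval of length $2^{-jD}$ into $2^D$ equal parts $J$. If $D_0$ is large, (\ref{eqn:uniform}) gives $\sum_J\sup_JA_j\leq2^{\gamma D}$.

Let $\tilde B\subset I$ be the preimage of $B$. We sum over the tree of grid intervals meeting $\tilde B$, starting from the leaves. A level $j\notin\cS$ costs a factor of at most $2^{\gamma D}$, and at a level $j\in\cS$ each vertex has only one child. Hence
\[
\int_{\tilde B}\ \prod_{j\notin\cS}A_j\leq2\cdot2^{-m}2^{\gamma m}\leq C\lambda^{-(1-\gamma)N}.
\]
On the other hand, $\int_{\tilde B\cap\Gamma}a_N^w\geq\lambda^{-(1+4\gamma)N}$ by (\ref{eqn:Gamma}). So some $\tau\in\Gamma$ has $\prod_{j\in\cS}A_j(\tau)\geq\lambda^{-6\gamma N}$. With $U=\bigcup_{j\in\cS}[t_j,t_{j+1})$, (\ref{eqn:damp}) gives
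\[
c_0\sum_{t\in U}\|\lambda^t\tau w\|^2\leq6\gamma N\log\lambda.
\]

By the choice of $\gamma$, the set $U$ contains at most $\eps N/b_i$ of the blocks which make up $L_i(\tau)$. The blocks which meet $U$ without lying in it have total length at most $2\ell b_i$, and this is at most $\eps N$ if $D_0$ is large. With (\ref{eqn:pattern}) we get $|U\cap L|\leq3\eps N$. Therefore
\[
(\ell-|\cS|)\Big(\frac{D}{\log_2\lambda}+1\Big)\geq\big|[0,t_\ell)\setminus U\big|\geq|L|-3\eps N-C.
\]
The lemma follows, because $\ell\leq\eps N/2$.
\end{proof}

\subsection{Sums of frequencies}

Let $\rho_k$ be the law of $\sum_{j=1}^k(\tau_j-\tau_j')$, where all the variables are independent with law $\rho$. It is carried by the set $X\subset[-k,k]$ of such sums with $\tau_j,\tau_j'\in\Gamma$. Put $\Delta=\lambda^{-N}$, and let $J$ run over the intervals $\Delta[n,n+1)$.

\begin{lemma}\label{lem:flat}
We have $\sum_J\rho_k(J)^2\leq C\lambda^{-|L|+7\eps N}$. In particular, $\cN_\Delta(X)\geq\lambda^{|L|-8\eps N}$.
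\end{lemma}

\begin{proof}
Put $\Theta=\lambda^{-(|L|-7\eps N)/2}$, and let $\upsilon$ be a probability measure on $2^{-m}\Z\cap[0,1)$. By Theorem \ref{thm:inverse} and Lemma \ref{lem:branch}, either $\|\upsilon*\bar\rho\|_2<2^{-\beta m}\|\upsilon\|_2$ or $\|\upsilon*\bar\rho\|_2\leq\|\upsilon\|_2\leq\Theta$. For a probability measure $\upsilon$ on $2^{-m}\Z\cap[0,k)$, we apply this to its normalized restrictions to unit intervals and get
\[
\|\upsilon*\bar\rho\|_2\leq\Theta+k2^{-\beta m}\|\upsilon\|_2.
\]
Iterating $k$ times from $\delta_0$ gives $\|\bar\rho^{*k}\|_2\leq2\Theta+k^k2^{-m}\leq3\Theta$. Further convolution does not increase the norm, and rounding moves a sum by at most $C\Delta$. This proves the first claim. The second follows by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:Lupper}
We have $|L|\leq(1-\alpha/2)N$.
\end{lemma}

\begin{proof}
By H\"older's inequality and (\ref{eqn:pattern}),
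\[
\int|\hat\theta|^2d\rho_k=\iint|\hat\rho(y-y')|^{2k}\,d\theta(y)\,d\theta(y')\geq\Big(\int|\hat\theta|^2d\rho\Big)^{2k}\geq\lambda^{-12kcN}.
\]
By Lemma \ref{lem:sample}, admissibility gives $S_N(|\hat\theta|^4)\leq S_N(|\hat\theta|^2)\leq C\lambda^{(1-\alpha)N}$. So by Lemma \ref{lem:flat} and the Cauchy--Schwarz inequality, the square of the left side is at most $C\lambda^{-|L|+7\eps N+(1-\alpha)N}$. Hence $|L|\leq(1-\alpha+7\eps+24kc)N+C$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:good}}

Let $A=k(1+\sup_\Sigma|s|)$ and $\cG=\cG(L)\cap[-A,A]$. The set $\cG$ depends on $s$ only through the pair $(i,L)$. For $\tau\in\Gamma$ and $t\in[0,N)\setminus L$, both $\|\lambda^t\tau\|$ and $\|\lambda^ts\tau\|$ are at most $\eta_{i+1}\leq\eta_0/(4k)$. Therefore
\begin{equation}\label{eqn:sumproduct}
X\subset\cG\qquad\text{and}\qquad X+sX\subset\cG.
\end{equation}

The set $L$ is a union of at most $N/b_1+1$ intervals. By Lemmas \ref{lem:tree} and \ref{lem:flat},
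\[
\lambda^{|L|-8\eps N}\leq\cN_\Delta(X)\leq\cN_\Delta(\cG)\leq\lambda^{|L|+\eps N}.
\]
By Lemma \ref{lem:tree} and (\ref{eqn:Llower}), for $\Delta\leq\varrho\leq1$ we also have
\[
\cN_\Delta(\cG\cap B_\varrho(y))\leq\lambda^{|L|+2\eps N}\varrho^\delta\leq\Delta^{-10\eps}\varrho^\delta\cN_\Delta(\cG).
\]
Moreover $\delta N\leq|L|\leq(1-\alpha/2)N$, by (\ref{eqn:Llower}) and Lemma \ref{lem:Lupper}. So $Y=\cG\times\cG$ and $\sigma$ satisfy the hypotheses of Theorem \ref{thm:proj}.

The subset $Y'=X\times X$ has $\cN_\Delta(Y')\geq\Delta^{19\eps}\cN_\Delta(Y)$, while (\ref{eqn:sumproduct}) gives $\cN_\Delta(\pi_sY')\leq C\cN_\Delta(Y)^{1/2}$. Thus $s$ lies in the exceptional set which Theorem \ref{thm:proj} attaches to $(i,L)$. There are at most $i_*2^{N/b_1+1}\leq\Delta^{-\eps}$ such pairs. So the set of $s\in\Sigma$ for which (\ref{eqn:good}) fails at $N$ has $\sigma$-measure at most $\lambda^{-(\eps_0-\eps)N}$, as required. \qed

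\section{Ergodic integrals along hyperplanes}\label{sec:erg}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cE$ consist of the hyperplanes whose normal directions are excluded in Proposition \ref{prop:good}. Let $V=w^\perp$ with $w$ good and Diophantine. Replacing $f$ by $f\circ\Phi^n$ only rescales $B$. So by (\ref{eqn:local}) it is enough to treat
\[
f(x)=\sum_{p\in\Lambda_i(x)}g(p),\qquad g\in C_c^\infty(\R^d),
\]
for which $\mu(f)=\freq_i\int g$. Translating $x$, we may assume $0\in B$. Define $N$ by $\lambda^{2N}\leq R<\lambda^{2N+2}$. We may assume that $N$ is large.

Write $p^V$ for the orthogonal projection of $p$ to $V$, and define $G\in C_c^\infty(\R)$ by $G(w\cdot p)=\int_Vg(p-v)\,dv$. Let $C_1$ be a large constant. Select the $N$-supertiles of $x$ whose positions satisfy $q^V\in B$ and $|w\cdot q|\leq C_1\lambda^N$. Let $Q_j$ be the set of positions of those of type $j$, and let $\Lambda'$ be the set of positions of the tiles of type $i$ inside the selected supertiles. As $B$ is convex, the $C\lambda^N$-neighbourhood of $\partial B$ in $V$ has volume $O(\lambda^NR^{d-2})$. Hence
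\begin{equation}\label{eqn:reduce}
\int_Bf(\varphi_vx)\,dv=\sum_{p\in\Lambda'}G(w\cdot p)+O(\lambda^{-N}R^{d-1}).
\end{equation}

Take $\alpha$ from Lemma \ref{lem:offsets}, take the corresponding $c\in(0,1/2)$ in (\ref{eqn:good}), and put $\varrho=\lambda^{cN}$. Write $G(y)=\int\check G(\tau)e(\tau y)\,d\tau$. Split $G=G_0+G_1$, where $\check G_0(\tau)=\check G(\tau)\psi(\varrho\tau)$ and $\psi$ is a fixed smooth cutoff with $0\leq\psi\leq1$ and $\psi=1$ on $[-1,1]$.

The function $G_0$ gives the main term. We have $\int G_0=\int G$ and
\[
|G_0(y)|+\varrho\,|G_0'(y)|\leq C\varrho^{-1}(1+|y|/\varrho)^{-2}.
\]
Cut the union $\mathcal U$ of the selected supertiles into $n$-supertiles with $\lambda^n\asymp\varrho^{1/2}$, and apply (\ref{eqn:PF}) in each. This gives
\[
\sum_{p\in\Lambda'}G_0(w\cdot p)=\freq_i\int_{\mathcal U}G_0(w\cdot y)\,dy+O\big((\varrho^{-1/2}+\varrho^{-c_1/2})R^{d-1}\big).
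\]
If $C_1$ is large, $\mathcal U$ differs from the cylinder $\{y:y^V\in B\}$ only where $|w\cdot y|>\lambda^N$ or $y^V$ is within $C\lambda^N$ of $\partial B$. So the last integral equals $\Vol_{d-1}(B)\int g+O(\varrho\lambda^{-N}R^{d-1})$.

For $G_1$ we use the identity
\[
\sum_{p\in\Lambda'}G_1(w\cdot p)=\sum_j\int\check G_1(\tau)\,M_N(\tau w)_{ij}\sum_{q\in Q_j}e(\tau w\cdot q)\,d\tau.
\]
By Lemma \ref{lem:offsets} there are $(N,\alpha)$-admissible measures $\theta_j$ such that its modulus is at most
\[
C\lambda^{(2d-1)N}\sum_j\int_{|\tau|\geq\lambda^{-cN}}|\check G(\tau)|\,a^w_N(\tau)\,|\hat\theta_j(\tau)|\,d\tau.
\]
The function $\check G$ decays rapidly. So the range $|\tau|>\lambda^{cN}$ contributes $O(\lambda^{-2N})$ to each integral, and by (\ref{eqn:good}) the rest contributes $O(\lambda^{-(1+c)N})$. The total is $O(\lambda^{-cN}R^{d-1})$.

Together with (\ref{eqn:reduce}), these estimates prove (\ref{eqn:main}) with an exponent which does not depend on $f$. Since $\tlc$ is dense in $C(\Omega)$, the measure $\mu$ is the only $V$-invariant probability measure. It has full support, so the action of $V$ is minimal.
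\end{proof}

\section{Cohomology and deviations}\label{sec:dev}

We use pattern-equivariant cohomology as in \cite{KP,ST}. Thus $H^d(\Omega;\mathbb C)$ is the quotient of $\tlc$ by the functions $\dv u$ with $u\in\tlc^d$, where derivatives are taken along orbits. It is finite dimensional \cite{AP}. The automorphism $\Phi^*$ is induced by $\mathcal Lf=\lambda^df\circ\Phi$.

\begin{proof}[Proof of Theorem \ref{thm:dev}]
Choose $c\in(0,1)$ so that (\ref{eqn:main}) holds for the directions of all the facets of $P$, and so that no eigenvalue of $\Phi^*$ has modulus $\lambda^{d-1-c}$. A constant vector field has no net flux through $\partial(TP)$. So the divergence theorem and Theorem \ref{thm:main} give, for $T\geq1$,
\begin{equation}\label{eqn:cobound}
\int_{TP}\dv u(\varphi_tx)\,dt=O(T^{d-1-c}).
\end{equation}

Choose representatives $f_\omega$ depending linearly on $\omega\in H^d(\Omega;\mathbb C)$. Write $\mathcal Lf_\omega-f_{\Phi^*\omega}=\dv u_\omega$, with $u_\omega$ linear in $\omega$ and $\mu(u_\omega)=0$. Put $\mathcal J(\omega,T,x)=\int_{TP}f_\omega(\varphi_tx)\,dt$. By (\ref{eqn:cobound}) it suffices to expand $\mathcal J$, and
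\begin{equation}\label{eqn:step}
\mathcal J(\omega,\lambda T,\Phi x)=\mathcal J(\Phi^*\omega,T,x)+O(|\omega|\,T^{d-1-c})\qquad(T\geq1).
\end{equation}
If $\omega$ lies in the spectral complement of $E_c^+$, iterating (\ref{eqn:step}) down to $T\in[1,\lambda)$ gives $\mathcal J(\omega,T,x)=O(T^{d-1-c})$. If $\omega\in E_c^+$, put $\omega_n=(\Phi^*)^{-n}\omega$. Then $\sum_n|\omega_n|\lambda^{n(d-1-c)}<\infty$, so by (\ref{eqn:step}) the limit
\[
\Psi_\omega(T,x)=\lim_{n\to\infty}\mathcal J(\omega_n,\lambda^nT,\Phi^nx)
\]
exists locally uniformly. It has the stated scaling property, and for $T\geq1$ it differs from $\mathcal J(\omega,T,x)$ by $O(T^{d-1-c})$.

For injectivity we prove slightly more:
\begin{equation}\label{eqn:inj}
\text{if }\Psi_\omega(\lambda^{-m},\cdot)=0\text{ for all integers }m\geq0,\text{ then }\omega=0.
\end{equation}
The functions $F_n=\mathcal L^nf_{\omega_n}$ all have class $\omega$, and $\int_{TP}F_n(\varphi_tx)\,dt\to\Psi_\omega(T,x)$. Also
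\[
F_{n+1}-F_n=\lambda^{n(d-1)}\dv(u_{\omega_{n+1}}\circ\Phi^n).
\]
By Theorem \ref{thm:main} and Fubini's theorem, the integral of $t\mapsto u_{\omega_{n+1}}(\Phi^n\varphi_tx)$ over any box of bounded size is $O(|\omega_n|\lambda^{-cn})$. Integrating by parts and summing over $n$, we get
\[
\Big|\int h(t)F_n(\varphi_tx)\,dt\Big|\leq C\|h\|_{C^{d+1}}
\]
for all $n$ and all smooth $h$ supported in a fixed ball.

Under the hypothesis of (\ref{eqn:inj}), this integral tends to $0$ when $h$ is replaced by its convolution with the normalized indicator function of $\lambda^{-m}P$. These convolutions tend to $h$ in $C^{d+1}$ as $m\to\infty$, so the integral tends to $0$ for $h$ itself. For large $n$ the function $F_n$ is local. By (\ref{eqn:local}) its class depends linearly on the $r$ numbers $\int h_i(p)F_n(\varphi_{-p}x_i)\,dp$, because a function in $C_c^\infty(\R^d)$ with integral zero is the divergence of a compactly supported field. These numbers tend to $0$, so $\omega=0$.
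\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
By (\ref{eqn:inj}) and finite dimensionality, $\max_{0\leq m\leq m_0}\|\Psi_\omega(\lambda^{-m},\cdot)\|_\infty$ is a norm on $E_c^+$ for some $m_0$. The scaling property then gives $\sup_{1\leq T\leq\lambda^n}\|\Psi_\omega(T,\cdot)\|_\infty\asymp|(\Phi^*)^n\omega|$ for large $n$. This proves the first claim.

For an eigenvector we have $\nu^{-n}\Psi_\omega(\lambda^n,x)=\Psi_\omega(1,\Phi^{-n}x)$, which has the law of $\Psi_\omega(1,\cdot)$. This continuous function is non-zero by (\ref{eqn:inj}). It has mean zero, because $\mu(\mathcal Lf)=\lambda^d\mu(f)$ and $\nu\neq\lambda^d$ force every representative of $\omega$ to have mean zero. As $\mu$ has full support, the limit law is not a point mass.
\end{proof}

\section{Examples and applications}\label{sec:ex}

\subsection{Pisot dilations}

\begin{proof}[Proof of Theorem \ref{thm:pisot}]
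We use the coordinates of \S\ref{sec:background}. A vector $\xi$ is the eigenvalue of a continuous eigenfunction exactly when $e(\lambda^n\xi\cdot z)\to1$ for all return vectors $z$ \cite[Theorem 3.13]{So3}. By (\ref{eqn:kenyon}) this holds for $\xi\in q_0\Z[\lambda]^d$. By Pisot's theorem, applied with $z=e_l$, it forces $\xi\in K^d$. So if $V$ lies in a rational hyperplane, there is a non-constant $V$-invariant continuous function, and $V$ is not uniquely ergodic.

Otherwise $V$ has dense image in the maximal equicontinuous factor $\Omega_{\max}$, and every $V$-invariant probability measure $\mu'$ projects to Haar measure. The tiling has the Meyer property \cite{LS}, so the fibres of $\Omega\to\Omega_{\max}$ have at most $C$ points \cite[Theorem 5.3]{BK}. Lifting Haar measure uniformly to the fibres gives an $\R^d$-invariant measure, which must be $\mu$. Hence $\mu'\leq C\mu$.

It remains to see that $\mu$ is $V$-ergodic. A $V$-invariant set of positive measure occupies a constant proportion of almost every fibre, so it has measure at least $1/C$. There are thus finitely many $V$-invariant sets modulo $\mu$. The connected group $\R^d$ permutes them continuously, so it fixes them, and they are trivial.
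\end{proof}

The condition on the facets in Theorem \ref{thm:dev} cannot be dropped. Let $\lambda$ be a Pisot number and let $P$ be a simplex with exactly one rational facet $F$, with outer unit normal $n_F$. Take a non-constant eigenfunction of modulus one which is invariant along $F$. Approximate it within $1/2$ by $g\in\tlc$ with $\mu(g)=0$. The flux of $g\,n_F$ through $TF$ has modulus at least $\frac12\Vol_{d-1}(TF)$, and by Theorem \ref{thm:pisot} its flux through the other facets is $o(T^{d-1})$. So the integrals over $TP$ of the coboundary $\dv(g\,n_F)$ have exact order $T^{d-1}$.

\subsection{Products}

Let $\Omega_1$ be the space of a self-similar tiling of the line whose dilation factor is not a Pisot number, and let $\Omega=\Omega_1\times\Omega_1$. The graph of the $n$-th power of the inflation of $\Omega_1$ is a closed set invariant in the direction $(1,\lambda^n)$. So $\cE$ can be infinite in the weakly mixing case too.

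\subsection{Points in thin slabs}

Let $V\notin\cE$ and $\eps>0$. Approximating from above and below by functions in $\tlc$, Theorem \ref{thm:main} shows that the number of points of $\Lambda$ within distance $\eps$ of a ball $B$ in a translate of $V$ is
\[
\big(2\eps\,\mathrm{dens}(\Lambda)+o(1)\big)\Vol_{d-1}(B)
\]
as the radius grows, uniformly in the position of $B$. In particular, the directions in which a self-similar Delone set leaves an infinite slab empty form a set of Hausdorff dimension zero.

\end{document}
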